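\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\arb}{\operatorname{arb}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Group vertex-arboricity and stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an abelian group and let $A\subseteq\Gamma$. Kwon and Lian proved that if $\Gamma\setminus A$ is finite, then every $\Gamma$-labelled graph of large $(\Gamma,A)$-vertex-arboricity contains a long cycle of value in $A$, as well as a subdivision of a large complete graph whose branching paths are long and have values in $A$. They left open which other pairs $(\Gamma,A)$ have these properties.

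We solve this problem for all stable sets $A$, a class that contains the Boolean combinations of finite sets, cosets and zero sets of polynomials. Long cycles are forced if and only if the density of $A$ is bounded away from zero in the subgroups that $A$ meets. Subdivisions are forced if and only if a stronger condition on cosets holds. We also characterize both properties for digraphs. All of our conditions are necessary for arbitrary sets $A$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Mader~\cite{Mader}, graphs of large chromatic number contain subdivisions of large complete graphs. Thomassen~\cite{Thomassen} showed that the lengths of the branching paths can be prescribed modulo given integers. For digraphs of large dichromatic number, the corresponding results are due to Aboulker et al.~\cite{Aboulker} and Steiner~\cite{Steiner}.

Kwon and Lian~\cite{KL} replaced congruences by arbitrary conditions in an abelian group $\Gamma$. A \emph{$\Gamma$-labelled graph} $(G,\gamma)$ consists of a graph $G$ and a map $\gamma\colon E(G)\to\Gamma$, and the \emph{value} of a subgraph is the sum of its labels. For a non-empty set $A\subseteq\Gamma$, the \emph{$(\Gamma,A)$-vertex-arboricity} $\arb_{(\Gamma,A)}(G,\gamma)$ is the least number of colors in a vertex coloring of $G$ with no monochromatic cycle of value in $A$. An \emph{$(A,d)$-cycle} is a cycle of length at least $d$ and value in $A$. An \emph{$(A,d)$-subdivision} is a subdivision in which all branching paths have length at least $d$ and value in $A$. Kwon and Lian raised two questions, which we phrase as properties of the pair $(\Gamma,A)$.
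\begin{itemize}
\item The pair \emph{forces subdivisions} if there is a function $f$ such that $\arb_{(\Gamma,A)}(G,\gamma)\ge f(t,d)$ implies that $G$ contains an $(A,d)$-subdivision of $K_t$.
\item The pair \emph{forces long cycles} if there is a function $g$ such that $\arb_{(\Gamma,A)}(G,\gamma)\ge g(d)$ implies that $G$ contains an $(A,d)$-cycle.
\end{itemize}
They established both properties when $\Gamma\setminus A$ is finite or is a subgroup, and they found pairs that do not force long cycles. The problem of characterizing the pairs with these properties was left open. The same definitions make sense \emph{in digraphs}, with directed paths and cycles and with the complete digraph $\bi{K_t}$ in place of $K_t$.

We give the characterization for every stable set. A set $A\subseteq\Gamma$ is \emph{$k$-stable} if there are no $a_1,\ldots,a_k,b_1,\ldots,b_k\in\Gamma$ such that
\[a_i+b_j\in A\quad\Longleftrightarrow\quad i\le j,\]
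and it is \emph{stable} if it is $k$-stable for some $k$. This notion comes from model theory and is a standard tameness hypothesis in additive combinatorics~\cite{TW,CPT,Conant}. The stable sets form a Boolean algebra. It contains the finite sets, all cosets of subgroups, the zero sets of polynomials on $\Z^r$, and the sets that contain no sumset of two large sets, such as the powers of $2$. A typical unstable set is a half-line in $\Z$.

The answer is expressed by densities. For a subgroup $\Lambda$ of $\Gamma$ and $X\subseteq\Gamma$, let $\mu_\Lambda(X)$ be the density of $X\cap\Lambda$ in $\Lambda$, as defined in Section~\ref{sec:prelim}. Thus $\mu_\Lambda(A-x)$ is the density of $A$ in the coset $x+\Lambda$. For an integer $n\ge2$, we consider three conditions on $A$.
\begin{itemize}
\item[$(\mathrm C_n)$] Every subgroup $\Lambda$ that meets $A$ satisfies $\mu_\Lambda(A)\ge 1/n$.
\item[$(\mathrm S_n)$] For every subgroup $\Lambda$ that meets $A$ and all $x_1,\ldots,x_n\in\Gamma$ with $2x_1,\ldots,2x_n\in\Lambda$, there are $i<j$ with $\mu_\Lambda(A-(x_j-x_i))\ge 1/n$.
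\item[$(\mathrm D_n)$] For every subgroup $\Lambda$ that meets $A$ and all $x_1,\ldots,x_n\in\Gamma$, there are $i<j$ with $\mu_\Lambda(A-(x_j-x_i))\ge 1/n$.
\end{itemize}
Clearly $(\mathrm D_n)$ implies $(\mathrm S_n)$, and $(\mathrm S_n)$ implies $(\mathrm C_n)$. Our main results are the following.

\begin{theorem}\label{thm:subdivision}
Let $A$ be a non-empty stable subset of an abelian group $\Gamma$. Then $(\Gamma,A)$ forces subdivisions if and only if $A$ satisfies $(\mathrm S_n)$ for some $n$. It forces subdivisions in digraphs if and only if $A$ satisfies $(\mathrm D_n)$ for some $n$.
\end{theorem}

\begin{theorem}\label{thm:cycle}
Let $A$ be a non-empty stable subset of an abelian group $\Gamma$. Then $(\Gamma,A)$ forces long cycles if and only if $A$ satisfies $(\mathrm C_n)$ for some $n$. The same condition characterizes when it forces long cycles in digraphs.
\end{theorem}

For $k$-stable sets, the functions $f$ and $g$ depend only on $k$ and $n$, and not on $\Gamma$ or $A$. The three conditions are pairwise inequivalent for stable sets. In particular, the two questions of Kwon and Lian have different answers, and the answer for subdivisions changes when one passes to digraphs.

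The necessity of the conditions does not need stability. When a condition fails for all $n$, the corresponding property fails already for the smallest parameters.

\begin{theorem}\label{thm:lower}
For every positive integer $m$ there is an integer $n\ge 2$ such that the following hold for every abelian group $\Gamma$ and every non-empty set $A\subseteq\Gamma$.
\begin{enumerate}
\item If $(\mathrm C_n)$ fails, then there are a $\Gamma$-labelled graph and a $\Gamma$-labelled digraph of $(\Gamma,A)$-vertex-arboricity at least $m$ with no $(A,4)$-cycle.
\item If $(\mathrm S_n)$ fails, then there is a $\Gamma$-labelled graph of $(\Gamma,A)$-vertex-arboricity at least $m$ with no $(A,1)$-subdivision of $K_2$.
\item If $(\mathrm D_n)$ fails, then there is a $\Gamma$-labelled digraph of $(\Gamma,A)$-vertex-arboricity at least $m$ with no $(A,1)$-subdivision of $\bi{K_2}$.
\end{enumerate}
\end{theorem}

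Here are three applications. First, both properties hold, in graphs and in digraphs, whenever $\Gamma\setminus A$ is a finite union of cosets of arbitrary subgroups. This contains the two main theorems of~\cite{KL}, and it covers the sets of values studied by Gollin et al.~\cite{Gollin} for graphs labelled by several groups. Second, both properties hold in graphs when $A$ is the set where a non-zero polynomial on $\Z^r$ does not vanish. Third, a stable set $A\subseteq\Z$ agrees with a periodic set $P$ outside a set of density zero, and it has either property in graphs if and only if every element of $A$ has a multiple in $P$.

We do not characterize the unstable sets. For them we have Theorem~\ref{thm:lower} and a sufficient condition: it is enough that $A$ contains a stable set with the required densities (Theorems~\ref{thm:cycleB} and~\ref{thm:subB}). Densities alone cannot decide the general case, since the half-line $\{x\in\Z:x\ge-2\}$ has both properties while $\{x\in\Z:x\ge-3\}$ has neither. Also, our proof uses compactness and gives no explicit bounds on $f$ and $g$.

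The proof begins with the leveling method of~\cite{Aboulker,KL,KL2}, which produces a large complete multidigraph whose arcs stand for paths. The values of its circulations form a subgroup that meets $A$. Very few circulations are cycles, so the density of $A$ in this subgroup does not directly say anything about cycles. The new step is Proposition~\ref{prop:main}: if all long cycles avoid a stable set, then that set is sparse in a subgroup containing the values of all circulations on many vertices. Its proof uses Cantor--Bendixson ranks and stabilizers, which are standard tools of stable group theory~\cite{HP,CPT}.

Section~\ref{sec:prelim} collects what we need about labelled digraphs and stable sets. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. We construct the multidigraph in Section~\ref{sec:frame} and find the subgroup in Section~\ref{sec:subgroup}. Theorem~\ref{thm:cycle} is proved in Section~\ref{sec:cycle}. Section~\ref{sec:subdivision} contains the proof of Theorem~\ref{thm:subdivision}, the applications and the examples.

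\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. Apart from the auxiliary multidigraph of Section~\ref{sec:frame}, graphs and digraphs are finite and have no loops or parallel edges. A digraph may contain two opposite arcs. Paths and cycles in digraphs are always directed. We use Ramsey's theorem for colorings of $r$-element sets in its finite and infinite forms.

\subsection{Group-labelled digraphs}

From a $\Gamma$-labelled graph $G$ we obtain a $\Gamma$-labelled digraph $\bi G$ by replacing every edge with two opposite arcs, both carrying the label of that edge. Every cycle of $G$ gives a cycle of $\bi G$ with the same value, so this does not decrease the $(\Gamma,A)$-vertex-arboricity.

When $(D,\gamma)$ and $A$ are fixed, we write $\arb(X)$ for the $(\Gamma,A)$-vertex-arboricity of the subdigraph $D[X]$ induced by $X$. We have $\arb(X\cup Y)\le\arb(X)+\arb(Y)$, and $\arb(X)$ is the maximum of $\arb(Y)$ over the strong components $Y$ of $D[X]$. The following observation is from~\cite{KL}.

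\begin{lemma}\label{lem:packing}
If $\arb(X)\ge 2m$, then $D[X]$ contains $m$ vertex-disjoint cycles of value in $A$.
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle of value in $A$ in $D[X]$. No proper subset of $V(C)$ contains such a cycle, so $\arb(V(C))\le2$. Apply induction to $X\setminus V(C)$.
\end{proof}

\subsection{Densities}

An \emph{invariant mean} on an abelian group $\Lambda$ is a finitely additive, translation-invariant probability measure defined on all subsets of $\Lambda$. Every abelian group has one. Averaging it with its reflection, we may assume that $X$ and $-X$ always have the same measure. We fix such a mean $\mu_\Lambda$ for each $\Lambda$, and we abbreviate $\mu_\Lambda(X\cap\Lambda)$ to $\mu_\Lambda(X)$. If $\Lambda$ is finite, then $\mu_\Lambda(X)=|X\cap\Lambda|/|\Lambda|$. For stable sets the choice of the mean is irrelevant by the following theorem, which we otherwise use only in Corollary~\ref{cor:integers}.

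\begin{theorem}[Conant {\cite[Theorem 1.1]{Conant}}]\label{thm:conant}
Let $X$ be a stable subset of an abelian group $\Lambda$. All invariant means give $X$ the same measure, and this measure is positive if and only if finitely many translates of $X$ cover $\Lambda$. Moreover, $X$ differs by a set of measure zero from a union of cosets of a subgroup of finite index.
\end{theorem}

\subsection{Stable sets}

Every coset is $2$-stable. By a standard application of Ramsey's theorem, a Boolean combination of $\omega$ sets that are $k$-stable is $k'$-stable, where $k'$ depends only on $k$ and $\omega$.

We give the set of all subsets of $\Gamma$ the product topology. For $B\subseteq\Gamma$, let $\cX(B)$ be the closure of $\{B-g:g\in\Gamma\}$. Thus $Y\in\cX(B)$ if and only if on every finite set, $Y$ agrees with some translate of $B$. The space $\cX(B)$ is compact, and translations act on it by homeomorphisms. The next statement is the definability of types for the relation $x+y\in B$.

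\begin{theorem}[Shelah {\cite[Theorem II.2.2]{Shelah}}; see also {\cite[Section 2.3]{Conant}}]\label{thm:shelah}
If $B$ is stable, then every member of $\cX(B)$ is a finite Boolean combination of translates of $B$.
\end{theorem}

The next two lemmas are standard in stability theory. We include their proofs.

\begin{lemma}\label{lem:rank}
Let $B$ be stable. One can assign an ordinal, called the \emph{rank}, to each member of $\cX(B)$ so that the following hold for every non-empty closed set $\cZ\subseteq\cX(B)$.
\begin{enumerate}
\item The rank attains a maximum on $\cZ$, and the set $\Top(\cZ)$ of members attaining it is finite.
\item If $Y\in\Top(\cZ)$, $g_0,g_1,\ldots\in\Gamma$, and all cluster points of the sequence $(Y-g_i)_{i\in\N}$ lie in $\cZ$, then $Y-g_i\in\Top(\cZ)$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that every non-empty closed subset of $\cX(B)$ has an isolated point. Suppose that one does not. By repeatedly splitting it, we find elements $g_s\in\Gamma$, indexed by the finite binary strings, such that for each string $s$ some $Y\in\cX(B)$ has this property: for every proper prefix $s'$ of $s$, we have $g_{s'}\in Y$ if and only if the digit of $s$ following $s'$ is $1$. Some translate $B-h_s$ has the same property. Let $\Gamma'$ be the countable group generated by all $g_s$ and $h_s$, and let $B'=B\cap\Gamma'$. By compactness, each infinite binary string gives a member of the space $\cX(B')$ formed in $\Gamma'$, and these members are distinct. But $B'$ is stable in $\Gamma'$, so $\cX(B')$ is countable by Theorem~\ref{thm:shelah}, a contradiction.

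Let $\cX_0=\cX(B)$, let $\cX_{\alpha+1}$ be the set of non-isolated points of $\cX_\alpha$, and take intersections at limit ordinals. These sets are closed, translation-invariant and eventually empty. The rank of $Y$ is the largest $\alpha$ with $Y\in\cX_\alpha$. By compactness there is a largest $\rho$ such that $\cZ$ meets $\cX_\rho$. The set $\Top(\cZ)=\cZ\cap\cX_\rho$ is compact and consists of isolated points of $\cX_\rho$, so it is finite. In (2), every $Y-g_i$ lies in $\cX_\rho$. A cluster point therefore lies in $\Top(\cZ)$. Being isolated in $\cX_\rho$, it equals some $Y-g_i$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $B\subseteq\Gamma$ be $k$-stable, let $\Lambda\subseteq\Gamma$, and let $\varepsilon>0$. Let $\mu$ be a finitely additive probability measure on a Boolean algebra of subsets of $\Lambda$ that contains all the sets $(B-g)\cap\Lambda$. Then every set in the closure of
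$\{B-g:\mu((B-g)\cap\Lambda)\ge\varepsilon\}$
meets $\Lambda$.
\end{lemma}
\begin{proof}
Suppose that some set in the closure is disjoint from $\Lambda$. Then each finite subset of $\Lambda$ is avoided by a translate $B-g$ of measure at least $\varepsilon$. Let $m>k/\varepsilon$. We choose such translates $B-g_1,\ldots,B-g_m$ in turn. Whenever the translates indexed by a non-empty set $I$ have a common point in $\Lambda$, we fix one such point $z_I$. We require that $B-g_j$ avoids all the points $z_I$ with $I\subseteq[j-1]$.

The measures add up to more than $k$, so some $k$ of the translates, with indices $i_1<\cdots<i_k$, have a common point in $\Lambda$. Then $g_{i_p}+z_{\{i_1,\ldots,i_q\}}\in B$ if and only if $p\le q$. This contradicts $k$-stability.
\end{proof}

\section{Group-labelled graphs whose paths and long cycles avoid $A$}\label{sec:lower}

One construction gives all three parts of Theorem~\ref{thm:lower}.

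\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By a theorem of Erd\H{o}s and Hajnal~\cite{EH}, there is a $3$-uniform hypergraph on some set $[N]$ in which any two triples share at most one vertex, and in which every vertex coloring with fewer than $m$ colors has a monochromatic triple. Replace each triple $u<v<w$ by the cycle $u\to v\to w\to u$, and call these triangles \emph{basic}. Let $D$ be the resulting digraph and let $G$ be its underlying graph. Each edge of $G$ lies in exactly one basic triangle. Choose $n\ge\max\{N,2\}$ at least as large as the number of paths and cycles in $G$.

Suppose that the condition in (1), (2) or (3) fails. Let $\Lambda$ and $x_1,\ldots,x_n$ witness this, where in (1) we take all $x_i$ to be $0$. Fix $a\in A\cap\Lambda$. For each triple $T=\{u,v,w\}$ with $u<v<w$, we will choose $y_T,z_T\in\Lambda$ and set
\[\gamma(uv)=x_v-x_u+y_T,\qquad \gamma(vw)=x_w-x_v+z_T,\qquad \gamma(wu)=x_u-x_w+a-y_T-z_T.\]
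Every basic triangle has value $a$, so both $G$ and $D$ have $(\Gamma,A)$-vertex-arboricity at least $m$.

Let $\mathcal P$ consist of the cycles of $G$ of length at least $4$ in case (1), the paths of $G$ of positive length in case (2), and the paths of $D$ whose first vertex is smaller than their last in case (3). It suffices to arrange that no member of $\mathcal P$ has its value in $A$.

In case (1), all values lie in $\Lambda$. In case (3), the value of a path from $u$ to $v$ lies in $x_v-x_u+\Lambda$. This also holds in case (2), because there $x_i\equiv-x_i$ modulo $\Lambda$. Hence each $P\in\mathcal P$ has its value in a fixed coset of $\Lambda$ in which $A$ has density less than $1/n$.

Each $P\in\mathcal P$ contains exactly one or exactly two edges of some basic triangle. So $\gamma(P)$ is an affine function of the variables $y_T,z_T$ with coefficients in $\{-1,0,1\}$, not all zero. We choose the variables one at a time. When we reach the last variable that has a non-zero coefficient in $\gamma(P)$, the choices that give $\gamma(P)\in A$ form a subset of $\Lambda$ of measure less than $1/n$. Since $|\mathcal P|\le n$, we can avoid all such subsets at every step.
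\end{proof}

\section{Lemmas on finding a frame}\label{sec:frame}

The first lemma is the leveling argument of~\cite{Aboulker}, in the form used in~\cite{KL2}.

\begin{lemma}\label{lem:level}
Let $m\ge2$ and let $(D,\gamma)$ be a $\Gamma$-labelled digraph with $\arb(V(D))\ge4m$. Then there is a set $X$ with $\arb(X)\ge m$ such that for all distinct $x,y\in X$, some path from $x$ to $y$ has no internal vertex in $X$.
\end{lemma}
\begin{proof}
We may assume that $D$ is strongly connected. Fix a vertex $r$ and divide $V(D)$ into levels according to the distance to $r$. An arc decreases the level by at most one, so a cycle whose levels all have the same parity lies in a single level. Hence some level has a strong component $Y$ with $\arb(Y)\ge2m$, and $r\notin Y$. Let $R$ be a path from $r$ to $Y$ that meets $Y$ only in its last vertex $r'$. Now divide $Y$ into levels according to the distance from $r'$ in $D[Y]$. By the same argument, some level $X$ has $\arb(X)\ge m$, and $r'\notin X$.

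Given $x,y\in X$, follow a shortest path from $x$ to $r$, then $R$, and then a shortest path from $r'$ to $y$ in $D[Y]$. This walk meets $X$ only in its ends, so it contains the required path.
\end{proof}

Let $\cK$ be the multidigraph on $\N$ that has four arcs $(u,v,1),\ldots,(u,v,4)$ from $u$ to $v$ for all distinct $u,v\in\N$. Let $\cK_N$ be its restriction to $\{0,\ldots,N-1\}$. An \emph{$A$-frame of order $N$} is a $\Gamma$-labelling $\beta$ of $\cK_N$ such that for all distinct $u$ and $v$,
\begin{equation}\label{eq:frame}
\beta(u,v,3)+\beta(u,v,4)-\beta(u,v,1)-\beta(u,v,2)\in A.
\end{equation}
It is \emph{symmetric} if $\beta(u,v,s)=\beta(v,u,s)$ for all arcs. A labelled graph or digraph \emph{contains} the frame if it has distinct vertices $w_0,\ldots,w_{N-1}$ and, for each arc $e=(u,v,s)$ of $\cK_N$, a path $R_e$ from $w_u$ to $w_v$ of value $\beta(e)$ such that
\begin{itemize}
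\item no $w_i$ is an internal vertex of $R_e$, and
\item $R_e$ and $R_{e'}$ are internally disjoint whenever $e$ and $e'$ join different unordered pairs of vertices.
\end{itemize}
The four paths used in the next proof are those of~\cite[Corollary 4.3]{KL}.

\begin{lemma}\label{lem:frame}
Let $h(N)=3N^2\cdot4^{4N^2}$. Every $\Gamma$-labelled digraph of $(\Gamma,A)$-vertex-arboricity at least $h(N)$ contains an $A$-frame of order $N$. Every such graph contains a symmetric $A$-frame of order $N$.
\end{lemma}
\begin{proof}
Consider a digraph $D$ first. Applying Lemma~\ref{lem:level} repeatedly, we obtain sets $V(D)=S_0\supseteq S_1\supseteq\cdots\supseteq S_M$, where $M=4N^2$ and $\arb(S_M)\ge3N^2$. For each $i\in[M]$, any vertex of $S_M$ can be joined to any other by a path whose internal vertices lie in $S_{i-1}\setminus S_i$. Thus any $M$ ordered pairs of distinct vertices of $S_M$ can be joined by internally disjoint paths with no internal vertex in $S_M$.

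Choose $w_0,\ldots,w_{N-1}\in S_M$. By Lemma~\ref{lem:packing}, the rest of $S_M$ contains $N^2$ disjoint cycles of value in $A$. Assign a different one to each ordered pair $(u,v)$. If $C$ is assigned to $(u,v)$, then choose two vertices $p,q$ of $C$, and join the pairs $(w_u,p)$, $(w_u,q)$, $(p,w_v)$ and $(q,w_v)$ as above. We obtain four paths from $w_u$ to $w_v$. The first passes through $p$, the second passes through $q$, the third follows $C$ from $p$ to $q$, and the fourth follows $C$ from $q$ to $p$. With these paths, the left-hand side of~\eqref{eq:frame} equals $\gamma(C)$.

For a graph $G$, apply this to $\bi G$. Keep the paths for $u<v$, and use their reversals for the pairs $(v,u)$.
\end{proof}

\section{Lemmas on finding a subgroup in which a stable set is sparse}\label{sec:subgroup}

Let $L$ be the free abelian group on the arcs of $\cK$. We identify a path or cycle of $\cK$ with the sum of its arcs, and we extend a labelling $\beta$ to a homomorphism. For $z\in L$, let $V(z)$ be the set of ends of the arcs that have a non-zero coefficient in $z$. For $U\subseteq\N$, let $Z_U$ be the group of \emph{circulations} on $U$. These are the elements $z$ with $V(z)\subseteq U$ whose inflow and outflow agree at each vertex. A path is \emph{ascending} if it starts at its smallest vertex and ends at its largest. The goal of this section is the following statement.

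\begin{proposition}\label{prop:main}
For all positive integers $k,d,n$ there is an integer $N$ with the following property. Let $B$ be a $k$-stable subset of an abelian group $\Gamma$, and let $\beta$ be a $\Gamma$-labelling of $\cK_N$.
\begin{enumerate}
\item If no cycle with at least $d$ arcs has its value in $B$, then there are a set $U$ of $n+1$ vertices and a subgroup $\Lambda\supseteq\beta(Z_U)$ such that $\mu_\Lambda(B)<1/n$.
\item If no ascending path with at least $d$ arcs has its value in $B$, then there are a set $U$ of $n+1$ vertices and a subgroup $\Lambda\supseteq\beta(Z_U)$ such that $\mu_\Lambda(B-\beta(u,v,1))<1/n$ for all $u<v$ in $U$.
\end{enumerate}
\end{proposition}

We treat the two cases together. In case (1), a \emph{strand} is a cycle of $\cK$ with at least $d$ arcs, and we put $E_U=Z_U$. In case (2), a \emph{strand} is an ascending path with at least $d$ arcs, and we put
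\[E_U=\bigcup_{u,v\in U,\ u<v}\bigl((u,v,1)+Z_U\bigr).\]
In both cases $E_U+Z_U=E_U$, and every strand with vertices in $U$ belongs to $E_U$.

A \emph{switch} is an element $P'-P$ of $L$, where $P$ and $P'$ are paths of positive length with the same first vertex and the same last vertex. Note that $0$ is a switch. The \emph{elementary} switches are
\[(u,v,s)-(u,v,1)\quad (s\in\{2,3,4\})\qquad\text{and}\qquad (u,w,1)+(w,v,1)-(u,v,1),\]
where $u,v,w$ are distinct.

\begin{lemma}\label{lem:switch}
\begin{enumerate}
\item For every switch $\delta$ there is an $m$ such that $\delta+\delta'$ is a switch for every elementary switch $\delta'$ with $\min V(\delta')\ge m$.
\item If $|U|\ge3$, then $Z_U$ is generated by the elementary switches with vertices in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $m$ larger than all vertices of the two paths defining $\delta$. Append to both paths the same arc, leading to the first vertex of $\delta'$, and continue along the two paths defining $\delta'$.

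For (2), work modulo the subgroup generated by these switches. The four arcs from $u$ to $v$ have a common class $[uv]$, and $[uv]=[uw]+[wv]$ for distinct $u,v,w\in U$. Adding $[uw]=[uv]+[vw]$ and $[vw]=[vu]+[uw]$ gives $[uv]+[vu]=0$. Fix $o\in U$, and set $\pi(o)=0$ and $\pi(v)=[ov]$ for $v\ne o$. Then $[uv]=\pi(v)-\pi(u)$ for all distinct $u,v\in U$, so every circulation has class $0$.
\end{proof}

Two elements $z,z'\in L$ are \emph{similar} if an order-preserving bijection from $V(z)$ to $V(z')$ turns $z$ into $z'$. A labelling $\beta$ of $\cK$ is \emph{$B$-homogeneous} if $\beta(z)\in B$ implies $\beta(z')\in B$ whenever $z$ and $z'$ are similar.

Applying a switch along a strand gives another strand. The next lemma shows that for a stable set, it makes no difference if the switch is placed away from the strand.

\begin{lemma}\label{lem:detach}
Let $B\subseteq\Gamma$ be $k$-stable, and let $\beta$ be a $B$-homogeneous labelling of $\cK$ in which no strand has its value in $B$. Let $\delta_1,\ldots,\delta_r$ be switches. Then there is a strand $Q$ such that $\beta(\delta_\ell+Q')\notin B$ whenever $\ell\in[r]$, $Q'$ is similar to $Q$, and all vertices of $\delta_\ell$ are smaller than all vertices of $Q'$.
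\end{lemma}
\begin{proof}
Write $\delta_\ell=P'_\ell-P_\ell$, and choose $M$ larger than all vertices of these paths. Let $p=rM+1$ and $q=k+d$. For $z\in L$ and $c\in\N$, let $z^{+c}$ be obtained from $z$ by adding $c$ to every vertex. For $j\in\N$ and $\ell\in[r]$, let
\[c(j,\ell)=jp+(\ell-1)M+1,\qquad I(j,\ell)=\{c(j,\ell),\ldots,c(j,\ell)+M-1\}.\]
The intervals $I(j,\ell)$ are pairwise disjoint, and $I(j,\ell)$ lies strictly between $jp$ and $(j+1)p$.

Let $Q$ start at $0$, run through the paths $P_\ell^{+c(j,\ell)}$ for $0\le j<q$ and $\ell\in[r]$ in increasing order of $c(j,\ell)$, and end at $qp$. Consecutive pieces are joined by single arcs. In case (1), we add an arc from $qp$ to $0$. Then $Q$ is a strand.

Suppose that $\beta(\delta_\ell+Q')\in B$ for some $\ell$ and $Q'$ as in the statement. For $i,j\in[k]$, consider
\[z_{ij}=\delta_\ell^{+c(i-1,\ell)}+Q^{+jp}.\]
If $i\le j$, then the first summand lies entirely before the second. So $z_{ij}$ is similar to $\delta_\ell+Q'$, and $\beta(z_{ij})\in B$. If $i>j$, then $Q^{+jp}$ contains the path $P_\ell^{+c(i-1,\ell)}$ and has no other vertex in $I(i-1,\ell)$. In this case $z_{ij}$ arises from $Q^{+jp}$ by replacing that path with the corresponding shift of $P'_\ell$. So $z_{ij}$ is a strand, and $\beta(z_{ij})\notin B$. The values of the two summands therefore contradict the $k$-stability of $B$.
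\end{proof}

For $U\subseteq\N$, let $\mathcal Y(U)\subseteq\cX(B)$ be the closure of $\{B-\beta(y):y\in E_U\}$. This set is invariant under translation by $\beta(Z_U)$. A subgroup of $\Gamma$ is \emph{definable} if it is defined by a first-order formula, with parameters, in the structure $(\Gamma,+,B)$.

\begin{lemma}\label{lem:stabilizer}
Let $B\subseteq\Gamma$ be $k$-stable, and let $\beta$ be a $B$-homogeneous labelling of $\cK$ in which no strand has its value in $B$. Then there are an infinite set $W\subseteq\N$, a definable subgroup $\Lambda\supseteq\beta(Z_W)$, and a set $Y\subseteq\Gamma\setminus\Lambda$ such that $Y\in\mathcal Y(U)$ for every infinite $U\subseteq W$.
\end{lemma}
\begin{proof}
For $U\subseteq\N$, write $U_m=\{u\in U:u\ge m\}$. For infinite $U$, let
\[\cZ(U)=\Bigl\{Y\in\bigcap_{m\in\N}\mathcal Y(U_m):\ \beta(\delta)\notin Y\text{ for every switch }\delta\Bigr\}.\]
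This set is closed, and $\cZ(U')\subseteq\cZ(U)$ whenever $U'\subseteq U$.

We first check that $\cZ(U)$ is non-empty. Given $m$ and finitely many switches, take $Q$ from Lemma~\ref{lem:detach}, and take a similar strand $Q'$ with vertices in $U_m$ that lies beyond all these switches. Then $B-\beta(Q')$ belongs to $\mathcal Y(U_m)$ and contains the value of none of them. By compactness, $\cZ(U)\ne\emptyset$.

Choose an infinite set $W$ so that the maximum rank on $\cZ(W)$ is as small as possible and, subject to this, the finite set $\cF=\Top(\cZ(W))$ is as small as possible. Then
\begin{equation}\label{eq:top}
\Top(\cZ(U))=\cF\qquad\text{for every infinite }U\subseteq W.
\end{equation}
Let
\[\Lambda=\bigl\{g\in\Gamma:\{Y-g:Y\in\cF\}=\cF\bigr\}.\]
This is a subgroup, and it is definable by Theorem~\ref{thm:shelah}. Since $0$ is a switch, no member of $\cF$ contains $0$. If $Y\in\cF$ and $g\in\Lambda$, then $Y-g\in\cF$, and hence $g\notin Y$. Thus every member of $\cF$ is disjoint from $\Lambda$.

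We claim that for some $m$, the group $\Lambda$ contains the value of every elementary switch with vertices in $W_m$. Suppose not. As $\cF$ is finite, there are a set $Y\in\cF$ and elementary switches $\delta_0,\delta_1,\ldots$ such that $V(\delta_i)\subseteq W_i$ and $Y-\beta(\delta_i)\notin\cF$ for all $i$. Let $Y'$ be a cluster point of the sequence $(Y-\beta(\delta_i))_{i\in\N}$. For each $m$, the terms with $i\ge m$ lie in $\mathcal Y(W_m)$, so $Y'\in\mathcal Y(W_m)$. If $\delta$ is a switch, then $\delta+\delta_i$ is a switch for all large $i$, by Lemma~\ref{lem:switch}(1). Hence $\beta(\delta)\notin Y-\beta(\delta_i)$ for all large $i$, and so $\beta(\delta)\notin Y'$. Therefore every cluster point lies in $\cZ(W)$. This contradicts Lemma~\ref{lem:rank}(2) and proves the claim.

By Lemma~\ref{lem:switch}(2), we have $\beta(Z_{W_m})\subseteq\Lambda$. By~\eqref{eq:top}, every member of $\cF$ lies in $\mathcal Y(U)$ for every infinite $U\subseteq W_m$. So $W_m$, $\Lambda$ and any member of $\cF$ are as required.
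\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Restricting a counterexample to a subset of its vertices, renumbered in increasing order, gives another counterexample. So if the proposition is false, then one of the two cases has counterexamples of every order. Fix that case.

Enumerate $L$ as $z_1,z_2,\ldots$. By Ramsey's theorem, for every $i$ there is a counterexample $(\Gamma_i,B_i,\beta_i)$ on $\cK_i$ with the following property: for each $j\le i$, among the elements similar to $z_j$ with vertices in $\cK_i$, either all or none have their values in $B_i$. Give all other arcs of $\cK$ the label $0$. Let $(\Gamma,B,\beta)$ be the ultraproduct of these triples along a non-principal ultrafilter. By {\L}o\'s's theorem, $B$ is $k$-stable, $\beta$ is $B$-homogeneous, and no strand has its value in $B$.

Take $W$, $\Lambda$ and $Y$ from Lemma~\ref{lem:stabilizer}. Since $\Lambda$ is definable, it is the ultraproduct of subgroups $\Lambda_i$ of $\Gamma_i$. If $X$ is the ultraproduct of sets $X_i\subseteq\Gamma_i$, let $\mu(X)$ be the ultralimit of $\mu_{\Lambda_i}(X_i)$. On the sets of this form inside $\Lambda$, the function $\mu$ is a finitely additive probability measure. Moreover, $\mu(X)=\mu(X\cap\Lambda)$, and $\mu$ is invariant under translation by $\Lambda$. Since $Y$ is disjoint from $\Lambda$, Lemma~\ref{lem:dense} shows that
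\begin{equation}\label{eq:sparse}
\text{for every infinite }U\subseteq W\text{ there is }y\in E_U\text{ with }\mu(B-\beta(y))<1/n.
\end{equation}

In case (1), we have $\beta(E_W)\subseteq\Lambda$, so $\mu(B)<1/n$. Let $U$ consist of any $n+1$ elements of $W$.

In case (2), call a pair $u<v$ in $W$ \emph{sparse} if $\mu(B-\beta(u,v,1))<1/n$. Since $\beta(Z_W)\subseteq\Lambda$, it follows from~\eqref{eq:sparse} that every infinite subset of $W$ contains a sparse pair. By Ramsey's theorem, there is a set $U$ of $n+1$ elements of $W$ in which all pairs are sparse.

In either case $Z_U$ is finitely generated, so $\beta_i(Z_U)\subseteq\Lambda_i$ for almost all $i$. The finitely many strict inequalities above also hold for $\mu_{\Lambda_i}$, $B_i$ and $\beta_i$, for almost all $i$. For such a large $i$, the triple $(\Gamma_i,B_i,\beta_i)$ is not a counterexample, a contradiction.
\end{proof}

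\section{Finding a long cycle of prescribed value}\label{sec:cycle}

We prove sufficiency in a stronger form, in which the set $A$ defining the vertex-arboricity is arbitrary and only the set $B$ of desired values is stable. We say that the pair $(A,B)$ satisfies $(\mathrm C_n)$, $(\mathrm S_n)$ or $(\mathrm D_n)$ if the condition holds for the subgroups $\Lambda$ that meet $A$, with the densities computed for $B$.

\begin{theorem}\label{thm:cycleB}
For all $k$ and $n$ there is a function $g$ with the following property. Let $A$ and $B$ be subsets of an abelian group $\Gamma$ such that $B$ is $k$-stable and $(A,B)$ satisfies $(\mathrm C_n)$. Then every $\Gamma$-labelled graph or digraph of $(\Gamma,A)$-vertex-arboricity at least $g(d)$ contains a $(B,d)$-cycle.
\end{theorem}
\begin{proof}
We may assume that $d\ge3$. Take $N$ from Proposition~\ref{prop:main} and let $g(d)=h(N)$. By Lemma~\ref{lem:frame}, the graph or digraph contains an $A$-frame $\beta$ of order $N$.

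Suppose that no cycle of $\cK_N$ with at least $d$ arcs has its value in $B$. Then Proposition~\ref{prop:main}(1) gives a set $U$ and a subgroup $\Lambda\supseteq\beta(Z_U)$ with $\mu_\Lambda(B)<1/n$. For distinct $u,v\in U$, the left-hand side of~\eqref{eq:frame} is the value of a circulation on $U$. So $\Lambda$ meets $A$, contrary to $(\mathrm C_n)$.

Hence such a cycle exists. Its arcs join different unordered pairs of vertices, so replacing each arc $e$ by $R_e$ gives a $(B,d)$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Sufficiency is Theorem~\ref{thm:cycleB} with $B=A$. For necessity, apply Theorem~\ref{thm:lower}(1) with $m\ge g(4)$.
\end{proof}

\section{Finding a subdivision with branching paths of prescribed value}\label{sec:subdivision}

\begin{theorem}\label{thm:subB}
For all $k$ and $n$ there is a function $f$ with the following property. Let $A$ and $B$ be subsets of an abelian group $\Gamma$ such that $B$ is $k$-stable.
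\begin{enumerate}
\item If $(A,B)$ satisfies $(\mathrm S_n)$, then every $\Gamma$-labelled graph of $(\Gamma,A)$-vertex-arboricity at least $f(t,d)$ contains a $(B,d)$-subdivision of $K_t$.
\item If $(A,B)$ satisfies $(\mathrm D_n)$, then every $\Gamma$-labelled digraph of $(\Gamma,A)$-vertex-arboricity at least $f(t,d)$ contains a $(B,d)$-subdivision of $\bi{K_t}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $d\ge2$. Let $N_0$ be given by Proposition~\ref{prop:main}. In part (1), all frames are understood to be symmetric.

We claim that every $A$-frame $\beta$ of order $N_0$ has an ascending path with at least $d$ arcs and value in $B$. Otherwise, take $U=\{u_0<\cdots<u_n\}$ and $\Lambda$ from Proposition~\ref{prop:main}(2). By~\eqref{eq:frame}, $\Lambda$ meets $A$. Put $x_i=\beta(u_0,u_i,1)$ for $i\in[n]$. For $1\le i<j\le n$, the element
\[(u_0,u_i,1)+(u_i,u_j,1)-(u_0,u_j,1)\]
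is a circulation on $U$. Hence $\beta(u_i,u_j,1)\in x_j-x_i+\Lambda$, and so $\mu_\Lambda(B-(x_j-x_i))<1/n$. This contradicts $(\mathrm D_n)$. If $\beta$ is symmetric, then also $2x_i=\beta(u_0,u_i,1)+\beta(u_i,u_0,1)\in\Lambda$, which contradicts $(\mathrm S_n)$. The claim follows.

By Ramsey's theorem, there is an $N$ such that every labelling of $\cK_N$ has a set $W$ of $t(2tN_0+1)$ vertices with the following property: of any two similar paths in $W$ with at most $N_0$ vertices, either both or neither have their values in $B$. Let $f(t,d)=h(N)$. By Lemma~\ref{lem:frame}, our graph or digraph contains an $A$-frame of order $N$. Choose $W$ for this frame.

Applying the claim to $N_0$ vertices of $W$ gives an ascending path $P$ with at least $d$ arcs and value in $B$. Applying it to the same vertices in reverse order gives a path $P^*$ with at least $d$ arcs and value in $B$ that starts at its largest vertex and ends at its smallest.

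Choose $b_1<\cdots<b_t$ in $W$ with $2tN_0$ elements of $W$ between any two consecutive ones. For all $i<j$, take a path similar to $P$ from $b_i$ to $b_j$. In part (2), also take a path similar to $P^*$ from $b_j$ to $b_i$. Choose their internal vertices in $W$ between $b_i$ and $b_{i+1}$. There is enough room to make all these paths internally disjoint, and they all have their values in $B$.

Since $d\ge2$, every arc of these paths is incident with an internal vertex of its path. So no two of these arcs join the same unordered pair of vertices. Replacing each arc $e$ by $R_e$ gives the required subdivision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
Sufficiency is Theorem~\ref{thm:subB} with $B=A$. For necessity, apply parts (2) and (3) of Theorem~\ref{thm:lower} with $m\ge f(2,1)$.
\end{proof}

We turn to the applications. The density estimate in the first one is a form of Neumann's lemma on coverings by cosets~\cite{Neumann}.

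\begin{corollary}\label{cor:cosets}
Let $A\subseteq\Gamma$ be non-empty, and suppose that $\Gamma\setminus A$ is a union of $\omega$ cosets of subgroups of $\Gamma$. Then $(\Gamma,A)$ forces subdivisions and long cycles, in graphs and in digraphs, with functions that depend only on $\omega$.
\end{corollary}
\begin{proof}
The set $A$ is $k$-stable with $k$ depending only on $\omega$, so it suffices to verify $(\mathrm D_n)$ for some $n$ depending only on $\omega$.

We first show that if at most $\omega$ cosets do not cover an abelian group, then the uncovered set has measure at least $c_\omega=1/(2^\omega\omega!)$ under every invariant mean. This is clear if $\omega=0$ or if each coset has measure at most $1/(2\omega)$. Otherwise one of them is a coset of a subgroup $H$ of index less than $2\omega$. An uncovered point lies in another coset of $H$, which meets at most $\omega-1$ of the given cosets. By induction, applied to that coset with the normalized mean, the uncovered set has measure at least $c_{\omega-1}/(2\omega)=c_\omega$. Consequently $A$ has density at least $c_\omega$ in every coset that it meets.

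Choose $n\ge\max\{2,1/c_\omega\}$ so that every coloring of the edges of $K_n$ with $\omega$ colors has a monochromatic triangle. Let $a\in\Lambda\cap A$ and $x_1,\ldots,x_n\in\Gamma$. Suppose that $a+x_j-x_i\notin A$ for all $i<j$. Then there are $i<j<\ell$ for which the three corresponding elements lie in the same one of the $\omega$ cosets. That coset also contains
\[(a+x_j-x_i)+(a+x_\ell-x_j)-(a+x_\ell-x_i)=a,\]
a contradiction. So $A$ meets some coset $x_j-x_i+\Lambda$ with $i<j$, and $(\mathrm D_n)$ holds.
\end{proof}

\begin{corollary}\label{cor:fg}
If $\Gamma$ is finitely generated and $A\subseteq\Gamma$ is non-empty and stable, then $(\Gamma,A)$ forces subdivisions if and only if it forces long cycles.
\end{corollary}
\begin{proof}
If $\Gamma$ has $r$ generators, then the elements $x$ with $2x\in\Lambda$ lie in at most $2^r$ cosets of $\Lambda$. So $(\mathrm C_n)$ implies $(\mathrm S_{n'})$ for $n'=\max\{n,2^r+1\}$.
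\end{proof}

\begin{corollary}\label{cor:poly}
Let $p$ be a non-zero polynomial in $r$ variables, and let $A=\{x\in\Z^r:p(x)\ne0\}$. Then $(\Z^r,A)$ forces subdivisions and long cycles.
\end{corollary}
\begin{proof}
The translates of $p$ span a vector space of some finite dimension $s$. If $p(a_i+b_j)\ne0$ exactly when $i\le j$, for $i,j\in[k]$, then the matrix $(p(a_i+b_j))$ has rank $k$, so $k\le s$. Hence $A$ is stable.

If a subgroup $\Lambda$ meets $A$, then $p$ restricts to a non-zero polynomial on $\Lambda$. Fix a basis of $\Lambda$. In every translate of a box of side $M$, the proportion of zeros of $p$ is at most $(\deg p)/M$. Hence $\mu_\Lambda(A)=1$, and Theorem~\ref{thm:cycle} and Corollary~\ref{cor:fg} apply.
\end{proof}

\begin{corollary}\label{cor:integers}
Let $A\subseteq\Z$ be non-empty and stable, and let $P$ be the periodic set that differs from $A$ by a set of density zero. Then $(\Z,A)$ forces subdivisions, or equivalently long cycles, if and only if every element of $A$ has a multiple in $P$.
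\end{corollary}
\begin{proof}
The set $P$ exists by Theorem~\ref{thm:conant}. Let $q\ge2$ be a period of $P$. The symmetric difference of $A$ and $P$ is stable, and finitely many of its translates do not cover $\Z$. So they do not cover any non-zero subgroup $\Lambda$ either, and Theorem~\ref{thm:conant} gives $\mu_\Lambda(A)=\mu_\Lambda(P)$. This density is at least $1/q$ if $P$ meets $\Lambda$, and is zero otherwise. Thus $(\mathrm C_q)$ holds if every element of $A$ has a multiple in $P$. If some $a\in A$ has none, then the subgroup generated by $a$ and $q$ violates $(\mathrm C_n)$ for all $n$.
\end{proof}

Our first two examples separate the three conditions.

\begin{example}
Let $\Gamma$ be the vector space over $\Z_2$ with basis $e_1,e_2,\ldots$. Let $T$ be the set of vectors of weight $2$, and let $A=\Gamma\setminus T$. Then $(\Gamma,A)$ forces long cycles but does not force subdivisions.

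To see that $T$ is stable, suppose that $a_i+b_j\in T$ exactly when $i\le j$, for $i,j\in[k]$. By translating, we may assume that $b_k=0$. Then all $a_i$ and $b_j$ have weight at most $4$. If $k$ is large, then the sunflower lemma and the pigeonhole principle give indices $i<j$ for which $a_i+b_j$ and $a_j+b_i$ have the same weight, a contradiction.

The vectors of $T$ in a subspace of dimension $s$ are the edges of a disjoint union of cliques whose spanning forests have at most $s$ edges. So there are at most $\binom{s+1}{2}\le\frac34\cdot2^s$ of them. In an infinite subspace, averaging over the cosets of a subspace of dimension $s$ shows that $T$ has density at most $\binom{s+2}{2}2^{-s}$ for all $s$, and hence density zero. Thus $(\mathrm C_4)$ holds. On the other hand, $\Lambda=\{0\}$ and $x_i=e_i$ violate $(\mathrm S_n)$ for every $n$.
\end{example}

\begin{example}
Let $p(x,y,z)=4xz-3y^2-x^4$, and let $A$ be the set of points of $\Z^3$ with $p\ne0$ or $x=0$. Then $(\Z^3,A)$ forces subdivisions in graphs but not in digraphs.

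Indeed, $A$ is a union of two stable sets. If $p$ vanishes on a subgroup $\Lambda$, then so does its leading term, and $\Lambda\subseteq A$. So $A$ has density $1$ in every subgroup, and Corollary~\ref{cor:fg} applies. However, for $x_i=(i,i^2,i^3)$ and $i<j$, the difference $x_j-x_i$ is a zero of $p$ with non-zero first coordinate. Hence $\Lambda=\{0\}$ violates $(\mathrm D_n)$ for every $n$.
\end{example}

Finally, stability cannot be dropped from Theorems~\ref{thm:subdivision} and~\ref{thm:cycle}.

\begin{example}
Let $A=\{x\in\Z:x\ge-2\}$ and $A'=\{x\in\Z:x\ge-3\}$. Both sets contain $0$ and have density $1/2$ in every coset of a non-zero subgroup, so both satisfy $(\mathrm S_2)$.

In a graph, a cycle of value in $A$ has an edge with a non-negative label. So if the $(\Z,A)$-vertex-arboricity is large, then these edges form a graph of large chromatic number. That graph contains long cycles and subdivisions with long branching paths, and all their values lie in $A$. Thus $(\Z,A)$ has both properties.

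In contrast, label every edge of $K_N$ by $-1$, as in~\cite[Theorem 1.3]{KL}. The $(\Z,A')$-vertex-arboricity is at least $N/2$, but no path or cycle of length at least $4$ has its value in $A'$. Thus $(\Z,A')$ has neither property.
\end{example}

\end{document}
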